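\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,times,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathcal C}
\newcommand{\FF}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\Ex}{\mathbb E}
\newcommand{\WC}{\textbf{Walk-and-Compare}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\unsat}{unsat}

\title{\textbf{Graphs of Any Density:\\ Random Walks, Hierarchies, and Constant-Time Testing}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every monotone property can be tested with a constant number of queries in dense graphs, in hyperfinite graphs of bounded degree, and in minor-free graphs. These three facts belong to different models and have different proofs. We give one structural condition, \emph{hierarchical density}, that covers all three and makes sense at every edge density.

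We work in the general graph model with random edge samples. On every hierarchically dense class, all monotone properties are testable with one-sided error, and the optimum of every binary constraint satisfaction problem over a fixed alphabet can be estimated, with a constant number of queries. New cases include unit ball graphs, map graphs and powers of minor-free graphs, with no bound on the average degree.

For regular graphs of arbitrary degree, and more generally for graphs with boundedly many degree scales, we prove the converse. If such a class is not hierarchically dense, then even signed bipartiteness is not testable on its subgraphs that keep a constant fraction of the edges. In this setting bipartiteness is therefore a complete problem: a constant-time tester for it implies one for every monotone property.
\end{abstract}

\section{Introduction}

A \emph{property tester} reads a small random portion of a graph and decides whether the graph has a given property or is $\eps$-far from having it. We speak of \emph{constant time} when the number of queries does not depend on the size of the graph. General constant-time results are known in three settings.

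For \emph{dense graphs}, Goldreich, Goldwasser and Ron \cite{GGR} showed how to test colorability and estimate the maximum cut. This extends to constraint satisfaction problems \cite{AFKK}, and Alon and Shapira \cite{AS} used the regularity lemma to test every monotone property.

For graphs of \emph{bounded degree}, even bipartiteness needs $\Omega(\sqrt n)$ queries \cite{GR}. The situation changes on \emph{hyperfinite} classes, whose graphs fall into components of bounded size once an $\eps$-fraction of the edges is deleted. There, a line of work \cite{CSS,BSS,HKNO} ended with the theorem of Newman and Sohler \cite{NS} that every property is testable.

For \emph{minor-free graphs of unbounded degree}, Czumaj, Monemizadeh, Onak and Sohler \cite{CMOS} proved that random walks test bipartiteness. Czumaj and Sohler \cite{CS} then handled finitely many forbidden subgraphs, and Esperet and Norin \cite{EN} all monotone properties. Forbidden subgraphs have since been studied under bounded expansion \cite{HKMPV} and bounded degeneracy \cite{LLNR}. All these classes have bounded average degree.

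The stated long-term aim of \cite{CMOS} was to understand testability when degrees are unrestricted. The natural setting for this is the \emph{general graph model} \cite{PR,KKR}, which allows any density and measures distance relative to the number of edges. Little is known about it \cite{Gol}. We ask which structure in the input makes constant-time testing possible in this model.

\paragraph{Our contribution.}
Cluster the vertices of a graph hierarchically. Call an edge $uv$ \emph{tight} if the sum of the degrees in the smallest cluster containing $u$ and $v$ is $O(d(u)d(v))$. A class is \emph{hierarchically dense} if a bounded number of levels suffices to make all but an $\eps$-fraction of the edges tight. A dense graph needs only one cluster. In a hyperfinite graph the clusters are the small components, and in a planar graph they come from a treedepth decomposition. We allow the algorithm to sample random edges, and we prove the following.
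\begin{itemize}
\item On a hierarchically dense class, every monotone property of edge-labelled graphs is testable in constant time with one-sided error (Theorem~\ref{thm:test}). The tester performs random walks and inspects the subgraph induced by the visited vertices.
\item On such a class, the optimum of every binary constraint satisfaction problem over a fixed alphabet can be estimated in constant time, up to an $\eps$-fraction of the constraints (Theorem~\ref{thm:csp}).
\item If the degrees in each graph lie in boundedly many dyadic ranges, then hierarchical density is also necessary for either conclusion to hold on all subgraphs with a constant fraction of the edges (Theorem~\ref{thm:char}).
\end{itemize}
The third result is an exact characterization. It applies to bounded-degree graphs, to dense graphs, and to regular graphs of every degree in between.

Two earlier results are close in spirit. Romero, Wrochna and \v Zivn\'y \cite{RWZ} unified dense and sparse \emph{polynomial-time} approximation schemes through their notion of pliability. Fichtenberger, Peng and Sohler \cite{FPS} showed that every infinite testable property of bounded-degree graphs has an infinite hyperfinite subproperty. That is a necessary condition on the property, whereas ours is a condition on the inputs.

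\paragraph{Bipartiteness.}
In a \emph{signed} graph, each edge requires either that its ends lie on opposite sides or that they lie on the same side. Random signs underlie the lower bound of Goldreich and Ron \cite{GR}. Our converse uses this one problem. Under its degree assumption, if signed bipartiteness can be tested in constant time by any algorithm, with two-sided error, then random walks test every monotone property with one-sided error.

\subsection{Approaches that do not work}

One might hope to cut the input into pieces that are each dense or sparse, and apply the known theorems to the pieces. Take a clique on $n$ vertices, group its vertices in pairs, and join each pair by $n$ paths of length two. The clique and the paths both have $\Theta(n^2)$ edges. After a small fraction of the edges is deleted, the largest component is still not dense and still has unbounded degeneracy. Nor can we test the two edge sets separately, since with suitable signs each is consistent while their union is far from consistent. Dense and sparse structures can be nested, and the hierarchy records this nesting.

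One might also hope that bounded diameter, or a regularity partition of bounded size, is enough. As observed in \cite{CMOS} for a similar graph, a short random walk in a subdivided clique almost never closes a cycle. Pair queries do not help there. The edges of this graph have degree product $\Theta(n)$ but are spread over a set of total degree $\Theta(n^2)$. Tightness excludes this situation.

\section{Preliminaries}

\paragraph{Graphs and properties.}
Input graphs and forbidden graphs are finite, simple, nonempty, and have no isolated vertices. The input $G=(V,E)$ has $m$ edges, and $d(v)$ always denotes the degree in $G$. We write $\vol(S)=\sum_{v\in S}d(v)$, and $\pi_S$ for the distribution $d(v)/\vol(S)$ on $S$. In a \emph{labelled} graph, every ordered pair of adjacent vertices carries a label from a fixed finite set. A \emph{monotone property} is given by a possibly infinite family $\FF$ of forbidden labelled subgraphs. The graph is \emph{$\eps$-far} from $\FF$-free if more than $\eps m$ edges must be deleted to make it $\FF$-free.

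In a \emph{2-CSP} over $[k]$, the labels are cost functions $c_{uv}:[k]^2\to\{0,1\}$ with $c_{uv}(a,a')=c_{vu}(a',a)$. We let $\unsat(G)$ be the minimum, over $f:V\to[k]$, of the average cost of an edge.

A \emph{signed graph} has signs $\sigma(uv)=\pm1$. An assignment $f:V\to\{\pm1\}$ violates $uv$ if $f(u)f(v)\neq\sigma(uv)$. The \emph{frustration} is the least number, or total weight, of violated edges. A closed walk is \emph{odd} if the product of its signs is $-1$. \emph{Signed bipartiteness} is the property of having frustration zero, or equivalently no odd closed walk.

\paragraph{Access model.}
An algorithm can ask for a uniformly random edge, for the degree of a vertex, for its $i$-th neighbor, and whether two vertices are adjacent. Edges are returned with their labels. Our algorithms ask only about vertices they have already seen. Our lower bound holds even if $m$ and the vertex set are known and any vertex may be queried. Algorithms must be correct with probability at least $2/3$.

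\paragraph{Hierarchies.}
A \emph{hierarchy of depth $h$} is a sequence of partitions $\PP_0,\dots,\PP_h$ of $V$, each refining or equal to the next, where $\PP_0$ consists of singletons and $\PP_h=\{V\}$. The members of $\PP_i$ are the \emph{clusters of level $i$}; equal sets on different levels count as different clusters. The \emph{children} of a cluster are the clusters inside it one level down. The \emph{level} of an edge $uv$ is that of the lowest cluster $C$ containing both ends. The edge is \emph{$K$-tight} if
\[
\vol(C)\le K\,d(u)\,d(v).
\]

\begin{definition}
A class $\CC$ of graphs is \emph{hierarchically dense} if for every $\eps>0$ there are integers $h,K$ such that every $G\in\CC$ has a hierarchy of depth $h$ in which all but at most $\eps m$ edges are $K$-tight.
\end{definition}

The hierarchy is used only in the analysis, and no algorithm is given access to it. We write $\CC^\delta$ for the class of subgraphs of graphs $G\in\CC$ that keep at least a $\delta$-fraction of the edges of $G$.

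\paragraph{Results that we use.}
A graph has \emph{treedepth} at most $h$ if there is a rooted forest on its vertices, with at most $h$ vertices on each root-to-leaf path, such that every edge joins an ancestor to a descendant. Every path of the graph then has a \emph{top vertex}, which is an ancestor of all its other vertices. The sets of descendants, completed by singletons and $V$, form a hierarchy of depth $h+1$.

\begin{fact}[Dvo\v r\'ak and Sereni \cite{DS}; stated in this form in \cite{EN}]\label{fact:td}
For every proper minor-closed class and $\delta>0$ there is $h$ such that every graph in the class has a random induced subgraph of treedepth at most $h$ that contains each vertex with probability at least $1-\delta$.
\end{fact}

In the next statement, relations are sets of tuples without repeated entries, and arity zero is allowed. It is the testability theorem for hereditary properties of directed colored hypergraphs, with the repaired structure intersected with the original one.

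\begin{fact}[Austin and Tao \cite{AT}]\label{fact:AT}
Let $\mathcal Q$ be a class of finite structures over a finite relational signature, closed under isomorphism, induced substructures and deletion of tuples. For every $\delta>0$ there are $b_1$ and $c_1>0$ such that every structure with $N\ge b_1$ elements satisfies one of the following. Either it can be brought into $\mathcal Q$ by deleting at most $\delta N^r$ tuples from each relation of arity $r$, or at least a $c_1$-fraction of its $b_1$-element subsets induce structures outside $\mathcal Q$.
\end{fact}

The \emph{cut norm} of a function $\Delta$ of two variables on a probability space is $\|\Delta\|_\square=\max_{S,T}|\Ex\,\Delta(u,v)1_S(u)1_T(v)|$. Put $t(\Delta)=\Ex\,\Delta(u,v)\Delta(u,v')\Delta(u',v)\Delta(u',v')$.

\begin{fact}[Frieze and Kannan \cite{FK}; see also \cite{Lov}]\label{fact:FK}
Given $r$ such functions with values in $[0,K]$ and $\eta>0$, there is a partition of the space into a number of classes bounded in terms of $r,K,\eta$, such that averaging over pairs of classes changes each function by at most $\eta$ in cut norm. Moreover, if $|\Delta|\le K$, then $\|\Delta\|_\square^4\le t(\Delta)\le4K^3\|\Delta\|_\square$.
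\end{fact}

\subsection{Examples of hierarchically dense classes}

The following criterion replaces the volume of a cluster by a quantity that is easier to bound.

\begin{lemma}\label{lem:charge}
Fix a hierarchy of depth $h$. Suppose that some edges are charged to clusters containing both their ends, and let $m_C$ be the number of edges charged to $C$. Assume that $m_C\le Kd(u)d(v)$ whenever $uv$ is charged to $C$. Then for every $\gamma>0$ there is a hierarchy of depth $h+1$ in which all but at most $2\gamma hm$ of the charged edges are $(2K/\gamma)$-tight.
\end{lemma}

\begin{proof}
We build refinements $\PP'_i$ of $\PP_i$ from the bottom up. Inside $C\in\PP_i$, merge into one cluster all $D\in\PP'_{i-1}$ that meet at least $\gamma\vol(D)$ edges charged to $C$, and leave the other $D$ unchanged. The merged cluster has volume at most $2m_C/\gamma$. It contains all but at most $\gamma\vol(C)$ of the edges charged to $C$. Sum these losses over all $C$, and add $\{V\}$ as the top level.
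\end{proof}

\begin{proposition}\label{prop:examples}
For fixed $c>0$ and $r\ge1$, the following classes are hierarchically dense:
\begin{itemize}
\item[(a)] graphs with $m\ge c|V|^2$;
\item[(b)] every hyperfinite class;
\item[(c)] induced subgraphs of $r$-th powers of graphs from a proper minor-closed class, and in particular minor-free graphs and map graphs;
\item[(d)] intersection graphs of unit balls in $\mathbb R^r$;
\item[(e)] $\CC^\delta$, whenever $\CC$ is hierarchically dense and $\delta>0$.
\end{itemize}
\end{proposition}

\begin{proof}
In each case $\gamma>0$ is a sufficiently small constant.

(a) Use depth one. The vertices of degree below $\gamma|V|$ meet at most $\gamma m/c$ edges, and all other edges are $\gamma^{-2}$-tight.

(b) Charge each surviving edge to its component and apply Lemma~\ref{lem:charge}.

(c) Let $G$ be an induced subgraph of $H^r$. Orient every edge $uv$ of $G$, and fix a path of length at most $r$ from $u$ to $v$ in $H$. By Fact~\ref{fact:td}, all but a $\gamma$-fraction of these paths lie in one subgraph of bounded treedepth. Take the hierarchy that this subgraph defines on $V$, and repeat each level $r+1$ times. If the path of $uv$ reaches its top vertex $z$ after $i$ steps, charge $uv$ to copy $i$ of the cluster of descendants of $z$. Let $A$ and $B$ be the sets of tails and heads of the edges charged to this copy. Any two distinct vertices, one from $A$ and one from $B$, are adjacent in $G$. Hence $d(u)\ge|B|/2$ and $d(v)\ge|A|/2$, and Lemma~\ref{lem:charge} applies with $K=4$.

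(d) A randomly shifted grid of boxes of large constant side cuts at most $\gamma m$ edges in expectation. The set $C$ of vertices in a box is a union of $O(1)$ cliques, so $|C|^2=O(\vol(C))$. Its vertices of degree below $\gamma|C|$ thus meet $O(\gamma\vol(C))$ edges, where $\gamma$ is now decreased after the side has been fixed. Charge the other edges inside the box to $C$, and use $m_C\le|C|^2$.

(e) Restrict the hierarchy of $G$ to the subgraph. Vertices that keep less than a $\gamma$-fraction of their degree meet at most $2\gamma m$ of its edges. Every other $K$-tight edge remains $K/\gamma^2$-tight.
\end{proof}

\section{Algorithm \WC}

Our tester is the random walk tester of \cite{CMOS} followed by a round of pair queries.

\begin{center}
\fbox{\begin{minipage}{0.92\linewidth}
\WC\,$(G,\FF,q)$:
\begin{itemize}
\item Repeat $q$ times: choose a random end of a random edge, and take $q$ steps of a simple random walk from it.
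\item Query all pairs of visited vertices.
\item \textbf{Reject} if the visited vertices span a member of $\FF$. Otherwise \textbf{accept}.
\end{itemize}
\end{minipage}}
\end{center}

\begin{theorem}\label{thm:test}
Let $\CC$ be hierarchically dense. For every $\FF$ and $\eps>0$ there is $q$ such that, for every labelling of a graph $G\in\CC$,
\begin{itemize}
\item if $G$ is $\FF$-free, then \WC$(G,\FF,q)$ accepts, and
\item if $G$ is $\eps$-far from $\FF$-free, then it rejects with probability at least $2/3$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:csp}
Let $\CC$ be hierarchically dense. For every $k$ and $\eps>0$, a constant number of queries suffices to estimate $\unsat(G)$ within $\pm\eps$ for all 2-CSPs over $[k]$ on graphs $G\in\CC$.
\end{theorem}

A \emph{range} is an interval $[2^j,2^{j+1})$. A class has \emph{few degree scales} if for every $\eps>0$ there is $s$ such that, in each of its graphs, some $s$ ranges contain the degrees of both ends of all but $\eps m$ edges. The ranges may depend on the graph.

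\begin{theorem}\label{thm:char}
For a class $\CC$ with few degree scales, the following are equivalent.
\begin{itemize}
\item[(i)] $\CC$ is hierarchically dense.
\item[(ii)] For all $\delta>0$, every monotone property of labelled graphs is testable on $\CC^\delta$ in constant time with one-sided error.
\item[(iii)] For all $\delta>0$ and $k$, the value $\unsat$ of 2-CSPs over $[k]$ on $\CC^\delta$ can be estimated in constant time.
\item[(iv)] For all $\delta>0$, signed bipartiteness is testable on $\CC^\delta$ in constant time with two-sided error.
\end{itemize}
\end{theorem}

For $d$-regular graphs, with $d$ depending on the graph, (i) says that deleting $\eps m$ edges leaves components with $O_\eps(d)$ vertices. Indeed, such components make their edges tight, and conversely the maximal clusters of volume at most $Kd^2$ contain all $K$-tight edges.

\subsection{Outline of the analysis}

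A hierarchy suggests a way to sample: choose a few children of $V$, then a few children of each, and so on. Section~\ref{sec:analysis} refines the hierarchy so that random walks produce such a sample with constant probability. Section~\ref{sec:removal} shows that the sample contains a forbidden subgraph. It encodes $G$ as a dense hypergraph with one coordinate for each level, and applies Fact~\ref{fact:AT}. In particular, we do not obtain a new proof in the dense case.

Estimation is harder, because the walks produce the sample with an unknown bias. Section~\ref{sec:csp} corrects the bias by solving a packing problem locally, in the spirit of \cite{KMW,Yos}.

Section~\ref{sec:converse} proves the converse. If signed bipartiteness is testable, most edges between vertices of large degree lie in dense bipartite pieces. Replacing each piece by a star gives a sparse weighted graph. We eliminate its degree scales one by one, and obtain bounded treedepth after few deletions.

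\section{Analysis of \WC{} when $G$ is $\eps$-far from $\FF$-free}\label{sec:analysis}

\subsection{Finding a hierarchy that random walks can follow}

We need a form of the lemma on paths of length three from the proof of the Balog--Szemer\'edi--Gowers theorem \cite{Gow,SSV}. We include the usual argument.

\begin{lemma}\label{lem:core}
Let $A^+,B^+$ be finite probability spaces, and let $R\subseteq A^+\times B^+$ have measure at least $\gamma$. There are $A\subseteq A^+$, $B\subseteq B^+$ and $c=c(\gamma)>0$ such that $R\cap(A\times B)$ has measure at least $c$, and for all $u\in A$, $v\in B$, the pairs $(u',v')$ with $(u,v'),(u',v'),(u',v)\in R$ have measure at least $c$.
\end{lemma}

\begin{proof}
Delete from $R$ the pairs at points of $A^+$ whose neighborhood has measure below $\gamma/2$. Let $\theta=\gamma^5/4096$. Call two points of $A^+$ \emph{distant} if their common neighborhood has measure below $\theta$. The neighborhood $U$ of a random point of $B^+$ has expected measure at least $\gamma/2$, and the distant pairs in $U^2$ have expected measure at most $\theta$. So for some $U$ these measures are at least $\gamma/4$ and at most $4\theta/\gamma$, respectively.

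Let $B$ consist of the points whose neighbors in $U$ have measure at least $\gamma^2/16$. Let $A$ consist of the points of $U$ whose distant partners in $U$ have measure at most $\gamma^2/32$. Then $R\cap(U\times B)$ has measure at least $\gamma^2/16$, and $U\setminus A$ has measure at most $\gamma^2/32$. This proves the first claim. For $u\in A$ and $v\in B$, the neighbors $u'$ of $v$ that are not distant from $u$ have measure at least $\gamma^2/32$. Hence $c=\theta\gamma^2/32$ works.
\end{proof}

The \emph{weight} of a walk $P=x_0\dots x_\ell$ in $G$ is $\wt(P)=\prod_{i=0}^\ell1/d(x_i)$. A random walk from $x_0$ follows $P$ with probability $\wt(P)d(x_\ell)$. If $|C|\ge2$, a \emph{$K$-route for $C$} is a walk of length at most $K$, which may leave $C$, that contains an edge $xy$ with $d(x)d(y)\ge\vol(C)/K$. If $|C|=1$, the only route is the walk of length zero. The set $C$ is \emph{$K$-linked} if for all $u,v\in C$ the routes from $u$ to $v$ have total weight at least $1/(K\vol(C))$. Singletons are always linked.

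\begin{lemma}\label{lem:linked}
Let $\CC$ be hierarchically dense and $\eps>0$. There are $h,K$ such that every $G\in\CC$ has a hierarchy of depth $h$ in which all clusters below level $h$ are $K$-linked, and all but $\eps m$ edges are $K$-tight and have level below $h$.
\end{lemma}

\begin{proof}
Start with a hierarchy of depth $h_0$ in which all but $\eps m/2$ edges are $K_0$-tight, and let $\gamma=\eps/(12h_0)$. Implicit constants depend only on $h_0,K_0,\eps$. We construct, from the bottom up, refinements $\PP'_i$ of $\PP_i$ with $O(1)$-linked clusters.

Fix $C\in\PP_i$ and put $L=\vol(C)$. Call the clusters of $\PP'_{i-1}$ inside $C$ \emph{blocks}. Let $E_C$ be the set of edges $uv$ of level $i$ in $C$ with $L/K_0\le d(u)d(v)\le L/\gamma$. Since $\sum_{u,v\in C}d(u)d(v)=L^2$, the upper bound excludes at most $\gamma L$ edges. As long as the union $U$ of the unused blocks spans at least $\gamma L$ edges of $E_C$, we form a new cluster as follows.

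These edges have measure at least $\gamma/K_0$ under $\pi_C\times\pi_C$. Lemma~\ref{lem:core} gives a constant $c$ and sets $A,B\subseteq U$, each of volume at least $cL$. For $u\in A$ and $v\in B$, the walks $uv'u'v$ in $E_C$ have total weight
\[
\sum_{u',v'}\frac{d(u')d(v')}{(d(u)d(v'))\,(d(v')d(u'))\,(d(u')d(v))}\ \ge\ cL^2\Big(\frac\gamma L\Big)^3=\Omega(1/L).
\]
Say that a vertex is \emph{attached} if, for every $v\in B$, the walks of length $O(1)$ from it to $v$ that use an edge of $E_C$ have total weight $\Omega(1/L)$. All vertices of $A$ are attached. By concatenating walks, a vertex is attached, with worse constants, if the random walk from it reaches attached vertices within $O(1)$ steps with probability $\Omega(1)$.

Let $A_0$ be the union of the unused blocks $D$ with $\vol(D\cap A)\ge c\vol(D)/2$. Then $\vol(A_0)\ge cL/2$. Put $\theta=\gamma c/4$. Obtain $A_{j+1}$ from $A_j$ by adding every unused block $D$ that sends at least $\theta\vol(D)$ edges to $A_j$. Since blocks are linked, a walk from any vertex of a block $D$, stopped at a random time $O(1)$, ends at each $v\in D$ with probability $\Omega(\pi_D(v))$. By induction, all vertices of $A_j$ are attached for $j\le1/\theta$.

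Choose $j\le1/\theta$ with $\vol(A_{j+1}\setminus A_j)\le\theta L$, and make $A_j$ a cluster of $\PP'_i$. At most $2\theta L$ edges join it to the rest of $U$. For $u,u'\in A_j$, the walks from $u$ to $B$ and on to $u'$ have total weight $\sum_{v\in B}d(v)\,\Omega(1/L^2)=\Omega(1/L)$, and they use an edge of $E_C$. As $cL/2\le\vol(A_j)\le L$, the new cluster is $O(1)$-linked.

We form at most $2/c$ clusters in $C$, and the blocks left over pass to $\PP'_i$ unchanged. At most $\gamma L+\gamma L+(2/c)\,2\theta L=3\gamma L$ tight edges of level $i$ in $C$ fail to lie in a cluster of $\PP'_i$. The others stay $K_0$-tight, since clusters have only shrunk. The total loss is at most $6\gamma h_0m=\eps m/2$. Finally, add $\{V\}$ as level $h=h_0+1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:test}}

A \emph{$b$-sample} from a cluster $C$ of level $i$ assigns clusters to the nodes of the complete $b$-ary tree of height $i$. The root receives $C$. If a node has received $C'$, then each of its children independently receives a child $D$ of $C'$, chosen with probability $\pi_{C'}(D)$. Every leaf $\beta$ thus receives a vertex $x_\beta$. The leaves can be revealed in any order, by the following rule.
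\begin{itemize}
\item[($*$)] Let $C'$ be the cluster at the lowest ancestor of a new leaf $\beta$ that has a revealed leaf below it. Then $C'$ is determined by that revealed leaf, and given all revealed leaves, $x_\beta$ has distribution $\pi_{C'}$.
\end{itemize}
We postpone the proof of the next lemma to Section~\ref{sec:removal}.

\begin{lemma}\label{lem:removal}
For all $\FF,\eps,h,K$ there are $b$ and $c>0$ with the following property. Let $G$ have a hierarchy of depth $h$, and let $G'$ consist of the $K$-tight edges. If more than $\eps m$ edges must be deleted from $G'$ to make it $\FF$-free, then the vertices of a $b$-sample from $V$ span a member of $\FF$ with probability at least $c$.
\end{lemma}

An $\FF$-free graph is always accepted, so let $G$ be $\eps$-far. Apply Lemmas~\ref{lem:linked} and~\ref{lem:removal} with $\eps/2$. Consider $b$ of the walks of the algorithm, one for each child of the root. On each walk mark $b^{h-1}$ times, starting at time zero, with gaps chosen independently and uniformly from $\{0,\dots,K\}$. Assign the marked vertices to the leaves below that child, in depth-first order.

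The first marked vertex has distribution $\pi_V$, as in the sample. If the current marked vertex lies in a linked cluster $C'$, then the next one equals $v\in C'$ with probability at least $\pi_{C'}(v)/(K(K+1))$. By ($*$), every outcome of the sample arises with at least $(K(K+1))^{-b^h}$ times its probability. So $b$ walks of length $Kb^h$ find a member of $\FF$ with probability bounded away from zero. For large $q$, the algorithm contains enough independent repetitions of this experiment. \qed

\section{Proof of Lemma \ref{lem:removal}}\label{sec:removal}

We describe a vertex by the sequence of choices leading to it in the hierarchy. The copy that we find must have distinct vertices. For this reason, children that are likely to be chosen twice receive fixed names, and only the others are described by elements of a large set.

\paragraph{A property of structures.}
Fix an integer $M$. For a finite set $Z$ disjoint from $[M]$, an \emph{address} is a word of length at most $h$ over $[M]\cup Z$. It is \emph{full} if its length is $h$. A set of full addresses is \emph{clean} if no letter of $Z$ ends two different prefixes of its members. An ordered clean pair of distinct full addresses is determined by two things: the \emph{tuple} of its distinct letters from $Z$, in order of first appearance, and the \emph{shape} obtained by replacing these letters by numbered variables.

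Take a signature with one relation for each shape and each pair of labels, and let $\rho$ be the number of relations. A structure on $Z$ is \emph{bad} if for some $F\in\FF$ there is a bijection $a$ from $V(F)$ to a clean set such that, for every ordered edge $(u,v)$ of $F$, the tuple of $(a(u),a(v))$ belongs to the relation given by its shape and by the labels of $(u,v)$ and $(v,u)$. The structures that are not bad satisfy the hypotheses of Fact~\ref{fact:AT}. Let $b_1,c_1$ be the resulting constants for $\delta=\eps/(16K\rho)$, and put
\[
b=M+b_1,\qquad M'=\lceil2hb^{h+2}/c_1\rceil.
\]

\paragraph{Choosing $M$.}
A child $D$ of $C$ is \emph{heavy} if $\pi_C(D)\ge1/M$, \emph{light} if $\pi_C(D)\le1/M'$, and \emph{medium} otherwise. Consider the first $\lceil4h/\eps\rceil$ terms of the sequence obtained by iterating $M\mapsto M'$ from $1$. Each cluster is medium for at most one term, and the clusters below the top have total volume $2hm$. So we can choose a term $M$ for which the medium clusters have total volume at most $\eps m/2$. Delete their vertices from $G'$. More than $\eps m/2$ further deletions are still needed to make $G'$ $\FF$-free. There are boundedly many possible $M$, and a sample contains a sample of any smaller branching, so we may let the constants of the lemma depend on $M$.

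\paragraph{Encoding the graph.}
Let $|Z|=N$ be a multiple of all cluster volumes. We will let $N\to\infty$ with $G$ fixed. Define a random partial map $\varphi$ from addresses to clusters. The empty word maps to $V$. Suppose that $\varphi(a)=C$ and $a$ is not full. For $j\in[M]$, let $\varphi(aj)$ be the $j$-th heavy child of $C$, if there is one. Partition $Z$ uniformly at random, independently for each $a$, into parts of sizes $N\pi_C(D)$ indexed by the children $D$ of $C$. If $z$ lies in the part of a light child $D$, put $\varphi(az)=D$.

Define a structure $\mathfrak A_\varphi$ on $Z$ by putting the tuple of a clean pair $(a,a')$ in the appropriate relation whenever $\varphi(a)\varphi(a')$ is an edge of $G'$.

\paragraph{The encoding is far from the property.}
Fix $\varphi$, and suppose that deleting at most $\delta N^r$ tuples from each $r$-ary relation makes $\mathfrak A_\varphi$ not bad. From the top down, give a random address $a(D)$ with $\varphi(a(D))=D$ to every cluster that is not medium and has no medium ancestor. For a light child, choose the last letter uniformly from its part. As $N\to\infty$, the addresses of the vertices form a clean set with probability tending to one.

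Let $uv$ be an edge of $G'$ with lowest common cluster $C$. Multiply the relative volumes $\pi_{\mathrm{parent}(D)}(D)$ over all clusters $D$ below the top that contain $u$ or $v$. The product is
\[
\frac{\vol(C)}{2m}\cdot\frac{d(u)}{\vol(C)}\cdot\frac{d(v)}{\vol(C)}\ \ge\ \frac1{2mK}.
\]
If $r$ of these clusters are light, then $(a(u),a(v))$ therefore takes any given value with probability at most $2mKN^{-r}$. A deleted tuple, together with its shape, determines a pair of addresses and hence one ordered edge. So the expected number of edges represented by a deleted tuple is at most $2mK\delta\rho=\eps m/8$.

For large $N$, some clean choice of addresses has at most $\eps m/2$ such edges. Removing them makes $G'$ $\FF$-free, since a remaining copy would show that the modified structure is bad. This is a contradiction.

\paragraph{Returning to the sample.}
By Fact~\ref{fact:AT}, for every $\varphi$ at least a $c_1$-fraction of the $b_1$-subsets of $Z$ induce bad structures. By symmetry, a fixed $b_1$-subset $Z_0$ does so with probability at least $c_1$ over $\varphi$. Restrict $\varphi$ to addresses over $[M]\cup Z_0$ and let $N\to\infty$. In the limit, the letters of $Z_0$ choose children independently according to $\pi_C$, and the value is undefined when the child is not light.

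The probability that two sibling addresses choose the same light child is at most $hb^{h+2}/M'\le c_1/2$. If this does not happen, $\varphi$ is injective on full addresses. Thus its image spans a member of $\FF$ with probability at least $c_1/2$.

Now index the children of each node of a $b$-sample by $[M]\cup Z_0$. For an outcome $\psi$ of the limiting map, consider the event that the sample agrees with $\psi$ wherever $\psi$ is defined, and picks a child that is not light wherever a letter of $Z_0$ did so in $\psi$. These events are disjoint for different $\psi$. Each has probability at least $M^{-hb^h}\Pr[\psi]$, since every prescribed heavy child is picked with probability at least $1/M$. The lemma follows with $c=M^{-hb^h}c_1/2$. \qed

\section{Extending the analysis to constraint satisfaction}\label{sec:csp}

We prove Theorem~\ref{thm:csp} with error $5\eps$. Fix the hierarchy from Lemma~\ref{lem:linked}, and call its $K$-tight edges of level below $h$ \emph{retained}. Implicit constants depend only on $h,K,k,\eps$.

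\subsection{A sample has nearly the right value}

For a cluster $C$ of level $i$ and $u,v\in C$, let $W_C(u,v)=\vol(C)/(d(u)d(v))$ if $uv$ is a retained edge of level $i$, and $W_C(u,v)=0$ otherwise. Thus $0\le W_C\le K$, and $W_C$ vanishes inside each child. Put $U_C=0$ on level zero, and otherwise
\begin{equation}\label{eq:U}
U_C(f)=\Ex_{u,v\sim\pi_C}\big[W_C(u,v)\,c_{uv}(f(u),f(v))\big]+\sum_{D\text{ child of }C}\pi_C(D)\,U_D(f).
\end{equation}
This is $2/\vol(C)$ times the cost of the retained edges inside $C$.

For a $b$-sample from $C$ and an assignment $g$ to its leaves, define $\widehat U(g)$ by the same recursion. The first term becomes the average of $W_C(x_\beta,x_{\beta'})\,c_{x_\beta x_{\beta'}}(g(\beta),g(\beta'))$ over all ordered pairs of leaves. The second becomes the average of $\widehat U$ over the $b$ subtrees. Leaves that carry the same vertex may receive different values.

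\begin{lemma}\label{lem:value}
For a large enough constant $b$, every cluster $C$ satisfies $\Ex\min_g\widehat U(g)\ge\min_fU_C(f)-\eps$.
\end{lemma}

\begin{proof}
In each cluster $C$, apply Fact~\ref{fact:FK} with a small $\eta$ to the $k^2$ functions $W_C(u,v)c_{uv}(a,a')$. The \emph{type} of a vertex lists its classes on all levels. Let $y_C(f)$ be the joint distribution of the type and value of a vertex drawn from $\pi_C$. Let $\hat y(g)$ be the same distribution for a uniformly random leaf. These are vectors of bounded dimension.

The averaged functions define a quadratic form $\Phi_C$ with coefficients in $[0,K]$. It is $2K$-Lipschitz on distributions in the $\ell_1$-norm. The first term of \eqref{eq:U} is within $k^2\eta$ of $\Phi_C(y_C(f))$. This remains true for fractional assignments, with costs extended bilinearly.

Similarly, the first term of $\widehat U(g)$ is within $\xi$ of $\Phi_C(\hat y(g))$ for every $g$, where $\xi$ is the sum of the cut norms of the $k^2$ error functions on the leaves. Four leaves in distinct subtrees carry independent vertices with distribution $\pi_C$. The inequalities in Fact~\ref{fact:FK} therefore give $\Ex\,\xi\le k^2(4K^3\eta+6K^4/b)^{1/4}$.

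Let $S_C$ be the convex hull of the points $(y_C(f),U_C(f))$. Let $e_i$ be the maximum, over clusters $C$ of level $i$, of
\[
\Ex\max_g\ \mathrm{dist}_{\ell_1}\big((\hat y(g),\widehat U(g)),\,S_C\big).
\]
Then $e_0=0$. Let $D_1,\dots,D_b$ be the sampled children of $C$, and let $\zeta$ be the Hausdorff distance between the Minkowski averages $\frac1b\sum_jS_{D_j}$ and $\sum_D\pi_C(D)S_D$. Apply Hoeffding's inequality to the support functions on a finite net of directions. It shows that $\Ex\,\zeta\to0$ as $b\to\infty$, uniformly in $G$ and $C$.

Every point $(y,z)$ of $\sum_D\pi_C(D)S_D$ is the mean of $\big(y_C(f),\sum_D\pi_C(D)U_D(f)\big)$ for a random $f$ that is independent on different children. Since $W_C$ vanishes inside children, the mean of the first term of \eqref{eq:U} equals its value at the mean assignment. Hence $S_C$ has a point within $k^2\eta$ of $(y,z+\Phi_C(y))$. Apply this to the point $(y,z)$ nearest to the average of the $b$ points that $g$ defines on the subtrees. We obtain
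\[
e_i\le(2K+1)(e_{i-1}+\Ex\,\zeta)+\Ex\,\xi+k^2\eta .
\]
Choosing first $\eta$ small and then $b$ large makes every $e_i$ at most $\eps$. The last coordinate on $S_C$ is at least $\min_fU_C(f)$, so the lemma follows.
\end{proof}

\subsection{A packing problem that does not mention the hierarchy}

Put $N=b^{h-1}$ and $s=KN^2$. For an edge $e$, let $\kappa_e$ be the distribution of the following vertex set $X$. Start with the ends of $e$, choose $j$ uniformly from $\{0,\dots,s\}$, and $j$ times add a random neighbor of a random member of $X$. Any prescribed sequence of at most $s$ such steps, taken from vertices $x_1,x_2,\dots$, occurs with probability $\Omega(\prod_i1/d(x_i))$. The number $\kappa_e(X)$ can be computed from $G[X]$ and the degrees in $X$.

A \emph{test} $t=(X,\omega_t)$ consists of a set of at most $s+2$ vertices and a nonzero weighting of the edges of $G[X]$ by multiples of $\eps/N^2$ in $[0,K]$. Each set carries $O(1)$ tests. Let $u(t)$ be the minimum $\omega_t$-weighted cost of an assignment, and let
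\[
\nu(t)=\min\{\kappa_e(X):\omega_t(e)>0\}.
\]
We ignore tests with $\nu(t)=0$. For a function $y\ge0$ on tests, define
\[
L_y(e)=\sum_t\nu(t)y(t)\omega_t(e),\qquad
\Psi(y)=\frac1m\sum_t\nu(t)y(t)u(t)-\frac1{4\eps}\,\Ex_e\,(L_y(e)-1)_+^2,
\]
where $e$ is a uniformly random edge.

\begin{lemma}\label{lem:packing}
For a suitable constant $B$, we have $\unsat(G)-3\eps\le\max_{0\le y\le B}\Psi(y)\le\unsat(G)+\eps$.
\end{lemma}

\begin{proof}
Use an optimal assignment of $G$ in every test. This bounds the first term of $\Psi$ by $\unsat(G)+\Ex_e(L_y(e)-1)_+$. The upper bound follows from $x\le\eps+x^2/(4\eps)$.

For the lower bound we construct a random test. Choose a cluster $C$ of level $h-1$ with probability $\pi_V(C)$, and take a $b$-sample from it. For each pair of leaves, let $C'$ be the cluster at their lowest common ancestor. Independently choose a route for $C'$ between their vertices, with probability proportional to its weight. Let $X$ consist of all leaves and routes.

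For $f:V\to[k]$, the value $\widehat U(f\circ x)$ is a weighted sum of edge costs. The coefficient of a retained edge $e$ with lowest cluster $C'$ is at most $W_{C'}(e)$, and its expectation is $(1-1/b)/m$. Round these coefficients down to multiples of $\eps/N^2$ to obtain $\omega$, and discard the outcome if $\omega=0$. Let $p(t)$ be the probability of the test $t$. We claim that
\begin{equation}\label{eq:dom}
p(t)=O(\nu(t)/m).
\end{equation}
Given this, $y(t)=mp(t)/\nu(t)$ is bounded by a constant $B$ and satisfies $L_y\le1$. So $\Psi(y)=\Ex\,u(t)\ge\unsat(G)-3\eps$. Here we lose $\eps$ each for the rounding, for Lemma~\ref{lem:value}, and for the edges that are not retained.

To prove \eqref{eq:dom}, fix $e=vv'$ with $\omega_t(e)>0$ and lowest cluster $C'$. Then $W_{C'}(e)\ge\eps/N^2$. For $t$ to occur, two leaves whose lowest common ancestor is on the level of $e$ must carry $v$ and $v'$. For a given pair of leaves this has probability $1/(2mW_{C'}(e))=O(1/m)$. Condition on this event.

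Reveal the other leaves one at a time by ($*$), each together with its route from a nearest revealed leaf. If the relevant cluster is $D$, then the new vertex $w$ and route $P$ have probability at most
\[
\pi_D(w)\cdot K\vol(D)\wt(P)=Kd(w)\wt(P).
\]
This is $K$ times the probability that a random walk follows $P$. Then reveal the remaining routes. A nontrivial route $P$ for $D$ contains an edge $ww'$ with $\vol(D)\le Kd(w)d(w')$. Its probability is therefore at most $K^2d(w)d(w')\wt(P)$. This is $K^2$ times the probability that two random walks, started from the two ends of $P$, follow it up to $w$ and $w'$.

Each outcome thus corresponds to a sequence of at most $s$ steps that builds $X$ from $e$, and has at most a constant times the probability of that sequence. Only $O(1)$ outcomes give the same sequence. Hence $p(t)=O(\kappa_e(X)/m)$, which proves \eqref{eq:dom}.
\end{proof}

\subsection{Finalizing the proof of Theorem \ref{thm:csp}}

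Give the tests the measure $\nu/m$, which has total mass $O(1)$. In the corresponding $L^2$ space, $\Psi$ is concave, and its gradient is
\[
\nabla\Psi(y)(t)=u(t)-\frac1{2\eps}\sum_e\omega_t(e)\,(L_y(e)-1)_+ .
\]
We also have
\begin{equation}\label{eq:load}
L_y(e)=\Ex_{X\sim\kappa_e}\sum_{t\text{ on }X}\frac{\nu(t)}{\kappa_e(X)}\,y(t)\,\omega_t(e),
\end{equation}
where the fraction is at most $1$ in every nonzero term. So the box $0\le y\le B$ has bounded diameter, and the gradient is bounded on it.

Run projected gradient ascent from $y_0=0$ for $T$ steps of size $T^{-1/2}$. The projection truncates each coordinate to $[0,B]$. By the standard bound for this method, the average $\bar y$ of the iterates is within $O(T^{-1/2})$ of the maximum. Fix a constant $T$ that makes this error at most $\eps$.

By induction on $j$, for a given test $t$ we can estimate $y_j(t)$ to any constant mean absolute error with $O(1)$ queries. Indeed, $y_{j+1}(t)$ is a Lipschitz function of $y_j(t)$ and of $O(1)$ loads $L_{y_j}(e)$. By \eqref{eq:load}, each load is the expectation of a bounded linear combination of $O(1)$ values of $y_j$, and we estimate it by sampling sets $X$.

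Finally, we estimate $\Psi(\bar y)$ within $\eps$ by sampling edges. For the penalty term we use \eqref{eq:load}. The first term equals
\[
\Ex_e\,\Ex_{X\sim\kappa_e}\sum_{t\text{ on }X,\ \omega_t(e)>0}\frac{\nu(t)}{\kappa_e(X)}\cdot\frac{\bar y(t)\,u(t)}{|\{e':\omega_t(e')>0\}|},
\]
which is again the expectation of a bounded quantity that we can estimate. By Lemma~\ref{lem:packing}, the result is within $5\eps$ of $\unsat(G)$. \qed

\section{Proof of Theorem \ref{thm:char}}\label{sec:converse}

Theorems~\ref{thm:test} and~\ref{thm:csp} and Proposition~\ref{prop:examples}(e) show that (i) implies (ii) and (iii). Each of these implies (iv). So assume that (iv) holds and (i) fails. Then there are $\eps>0$ and graphs $G_n\in\CC$ such that no hierarchy of depth $n$ makes all but $\eps m$ edges of $G_n$ $n$-tight. Let $G'_n$ be induced by the vertices whose degrees lie in $s$ suitable ranges, so that it misses at most $\eps m/4$ edges. Degrees still refer to $G_n$.

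\paragraph{Conventions.}
Fix a nonprincipal ultrafilter on the indices $n$. In this section every object is a sequence indexed by $n$, and we omit the index. Statements are required to hold on a set of indices in the ultrafilter. Limits and the symbols $O,\Omega,o$ are taken along it, uniformly over the vertices or edges concerned. Thus a nonnegative quantity is either $O(1)$ or tends to infinity, and it is either $\Omega(1)$ or $o(1)$. We also use \emph{diagonalization}: a statement that holds for every fixed $j$ holds for some $j=j_n\to\infty$.

\begin{lemma}\label{lem:signs}
Suppose that a graph has at most $n_0$ vertices, edge weights at most $w_0$, and total weight $w\ge6n_0w_0$. Then some choice of signs has frustration at least $w/4$.
\end{lemma}

\begin{proof}
Choose the signs independently. By Hoeffding's inequality, a fixed assignment violates weight less than $w/4$ with probability at most $e^{-w/(8w_0)}<2^{-n_0}$.
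\end{proof}

\subsection{From arbitrary testers to random walks}

Let $H$ be a signed subgraph of $G'$. Let $x_0,\dots,x_\ell$ be a random walk in $G$ with $x_0\sim\pi_V$. Denote by $\lambda_\ell(H)$ the probability that $x_0\dots x_\ell x_0$ is an odd closed walk of $H$.

\begin{lemma}\label{lem:walk}
If $H$ has frustration $\Omega(m)$, then $\lambda_\ell(H)=\Omega(1)$ for some fixed $\ell$.
\end{lemma}

\begin{proof}
Suppose that $\lambda_\ell(H)=o(1)$ for every fixed $\ell$. Then $m\to\infty$. Let $\gamma>0$ be a small constant. Delete from $H$ the at most $2\gamma m$ edges $uv$ with $d(u)d(v)>m/\gamma$. Then repeatedly delete a vertex $v$ whose current degree is below $\gamma d(v)$, or all vertices of a range if they meet fewer than $\gamma m$ current edges. This removes at most $(s+2)\gamma m$ more edges, so the frustration remains $\Omega(m)$. In particular, for some constant $\delta>0$, the graph $H$ lies in $\CC^\delta$ and is $\delta$-far from signed bipartite. Every vertex of $H$ now satisfies $d_H(v)=\Omega(d(v))$ and $1/|V(H)|=O(\pi_V(v))$.

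Give $H$ random vertex names and randomly ordered adjacency lists, and choose $f:V(H)\to\{\pm1\}$ uniformly. Let $\sigma$ be the signs of $H$. The input with signs $f(u)f(v)$ has frustration zero, and the input with signs $\sigma(uv)f(u)f(v)$ is $\delta$-far. Fix all randomness except $f$. If the edges seen in a transcript contain no $\sigma$-odd cycle, then that transcript is equally likely for the two inputs. To contradict (iv), it thus suffices to show that a tester with $q=O(1)$ queries, run on the first input, sees a $\sigma$-odd cycle with probability $o(1)$.

Record the run as a forest whose nodes carry vertices. A new name used by the tester gives a root, a random edge gives a root with one child, and a new neighbor query gives a child. Condition on $f$ and on the true identities of all vertices seen so far. A new name is $v$ with probability $O(\pi_V(v))$. A random edge is $uv$ with probability $O(1/m)$. A new neighbor of $u$ is $v$ with probability at most $q/d_H(u)=O(1/d(u))$. There are $O(1)$ forest shapes. Up to a constant factor in probability, we may therefore fix the shape, draw the roots independently from $\pi_V$, and let each child be a random neighbor in $G$ of its parent.

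Add a \emph{link} between two nodes if they carry the same vertex, with positive sign, or adjacent vertices of $H$, with the sign of that edge. If the tester has seen an odd cycle, then the forest with its links has one. Switch signs at nodes so that all forest edges are positive, and contract the trees. We find an odd cycle that consists of some $r\ge1$ links and $r$ paths lying in distinct trees. These paths are independent stationary random walks.

Fix one of the $O(1)$ choices of links and paths. The probability that they trace a given odd closed walk $y_0\dots y_\ell y_0$ of $H$ is
\[
\prod_{i=0}^\ell\frac1{d(y_i)}\ \prod_{\text{links}}\frac{\rho}{2m},
\]
where $\rho=d(u)d(v)$ for a link along an edge $uv$, and $\rho=d(u)$ for a link between two copies of $u$. Every factor $\rho/2m$ is $O(1)$. The first one is at most $d(u)d(v)/2m$ for an edge $uv$ at a fixed position of the closed walk. So the probability is at most a constant times the probability that a stationary walk follows this closed walk with $uv$ omitted. Summing over closed walks gives $O(\lambda_\ell(H))=o(1)$.
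\end{proof}

\subsection{Replacing dense pieces by stars}

Each of the $s$ ranges is either bounded or tends to infinity. An edge of $G'$ is \emph{sparse} if one of its ends has bounded degree.

A \emph{spot} consists of sets $A\subseteq A^+$ and $B\subseteq B^+$ with the following properties. The sets $A^+,B^+$ are disjoint, their degrees lie in unbounded ranges $[a,2a)$ and $[b,2b)$ of $G'$, and $|A^+|\le2b$, $|B^+|\le2a$. There are $\Omega(ab)$ edges between $A$ and $B$, and we say that the spot \emph{covers} them. For all $u\in A$ and $v\in B$ there are $\Omega(ab)$ walks $uv'u'v$ with $v'\in B^+$ and $u'\in A^+$. It follows that $|A|=\Theta(b)$ and $|B|=\Theta(a)$. A \emph{system} is a family of spots, with uniform constants, in which each vertex belongs to $O(1)$ of the sets $A^+\cup B^+$.

\begin{lemma}\label{lem:spots}
Some system covers all but $\eps m/4$ of the edges of $G'$ that are not sparse.
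\end{lemma}

\begin{proof}
We first show that for every set $R$ of $\Omega(m)$ non-sparse edges, some system covers $\Omega(m)$ edges of $R$. Passing to a subset, we may assume that $R$ is bipartite, with the degrees on its two sides in $[a,2a)$ and $[b,2b)$. It has $o(m)$ vertices. By Lemmas~\ref{lem:signs} and~\ref{lem:walk}, there are an odd $\ell\ge3$ and a constant $c>0$ such that $x_0\dots x_\ell x_0$ is a closed walk in $R$ with probability at least $c$.

Call a pair $(A^+,B^+)$ of subsets of the two sides \emph{rich} if $|A^+|\le2b$, $|B^+|\le2a$, and it spans at least $cab/2$ edges of $R$. Take a maximal family of vertex-disjoint rich pairs, and let $Y$ be its vertex set. Given a walk $x_1\dots x_{\ell-1}$ in $R$, the vertices $x_0$ and $x_\ell$ are independent random neighbors of $x_1$ and $x_{\ell-1}$, which lie on opposite sides. By maximality, the $R$-neighborhoods of $x_1$ and $x_{\ell-1}$, with $Y$ removed, do not form a rich pair. So the walk closes in $R$ with $x_0,x_\ell\notin Y$ with probability at most $c/2$. Hence $\pi_V(Y)\ge c/4$, and the family has $\Omega(m/ab)$ members. Lemma~\ref{lem:core}, with uniform measures, turns each member into a spot covering $\Omega(ab)$ edges of $R$.

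Now let $\mu$ be the supremum, over all systems, of the limiting fraction of edges covered. Choose systems $\mathcal S_j$ that achieve at least $\mu-1/j$. A finite union of systems is a system. If the lemma fails, diagonalization therefore gives a set $R$ of $\Omega(m)$ non-sparse edges that is disjoint from the edges covered by each fixed $\mathcal S_j$. Add a system covering $\Omega(m)$ edges of $R$ to $\mathcal S_j$. For large $j$ the union exceeds $\mu$, a contradiction.
\end{proof}

A \emph{network} is a graph with positive vertex weights $p$ and edge weights $w$ such that $\sum_up(u)=O(m)$, $\sum_vw(uv)=O(p(u))$, and the values of $p$ lie in $O(1)$ ranges. The \emph{mass} of a walk $x_0\dots x_\ell$ is
\[
p(x_0)\prod_{i<\ell}\frac{w(x_ix_{i+1})}{p(x_i)}.
\]
An \emph{obstruction} is a signed subgraph of frustration $\Omega(m)$ in which, for every fixed $\ell$, the odd closed walks of length $\ell$ have total mass $o(m)$.

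Fix a system from Lemma~\ref{lem:spots}, and define a network $\Gamma$. It contains the vertices of $G'$, with $p(v)=d(v)$, and the sparse edges, with weight $1$. For each spot $S$ it also contains a \emph{hub} $z_S$ with $p(z_S)=ab$, joined to every $v\in A\cup B$ by an edge of weight $d(v)$. This is a network because $\vol(A\cup B)=\Theta(ab)$ and each vertex is in $O(1)$ spots.

\begin{lemma}\label{lem:hubs}
The network $\Gamma$ has no obstruction.
\end{lemma}

\begin{proof}
Let $\Sigma$ be an obstruction, with signs $\sigma$ and frustration at least $\delta m$. We simulate each hub by a random set of vertices. Let $\theta>0$ be a small constant. Independently, each vertex $v$ is \emph{reserved} for at most one spot, choosing each spot with $v\in A^+\cup B^+$ with probability $\theta$. Otherwise it is \emph{free}. Let $H\subseteq G'$ consist of
\begin{itemize}
\item the sparse edges of $\Sigma$ with two free ends, with their signs;
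\item for each $S$, the edges between $A^+$ and $B^+$ with both ends reserved for $S$, with positive sign;
\item for each edge $vz_S$ of $\Sigma$ with $v$ free, the edges between $A^+$ and $B^+$ that join $v$ to a vertex reserved for $S$, with sign $\sigma(vz_S)$.
\end{itemize}
We show that for some outcome $H$ contradicts Lemma~\ref{lem:walk}.

\emph{Frustration.} Call a spot \emph{exceptional} if less than a $\theta/2$-fraction of $A$ or of $B$ is reserved for it. Call a pair $(u,v)\in A\times B$ exceptional if less than a $\theta^2/2$-fraction of its walks $uv'u'v$ have both inner vertices reserved for the spot. By Chebyshev's inequality, each of these events has probability $O(1/a+1/b)=o(1)$. For small $\theta$ we can therefore fix an outcome in which the edges of $\Sigma$ at reserved vertices weigh at most $\delta m/2$, the hubs of exceptional spots weigh $o(m)$, and there are $o(m)$ exceptional pairs.

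Let $f$ be any assignment on $V(G')$, and let $S$ be a spot that is not exceptional. A vertex $v\in A\cup B$ \emph{votes} $f(v)$ if it is reserved for $S$. It votes $f(v)\sigma(vz_S)$ if it is free and $vz_S\in\Sigma$. Let $x$ be the fraction of pairs in $A\times B$ that consist of two voters who disagree. Some voter in $B$ disagrees with only $O(x)|A|$ voters in $A$; let $f(z_S)$ be its vote. If $x$ is below a suitable constant, then $\Omega(|A|)$ voters in $A$ vote $f(z_S)$, so only $O(x)|B|$ voters in $B$ do not. For larger $x$ this bound is trivial. Thus the violated edges between $z_S$ and free vertices weigh $O(xab)$, which is at most a constant times the number of disagreeing pairs.

A disagreeing pair that is not exceptional is joined by $\Omega(ab)$ walks of length three in $H$, and each contains a violated edge. An edge lies in $O(ab)$ such walks altogether, and it serves only one spot. So the number of these pairs is at most a constant times the number $j$ of edges of $H$ that $f$ violates. We conclude that $\delta m\le\delta m/2+o(m)+O(j)$. Hence $H$ has frustration $\Omega(m)$.

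\emph{Odd walks.} Map each reserved vertex to its hub. A walk in $H$ becomes a walk in $\Sigma$ of the same sign, with pauses at hubs. The preimage of a vertex $y$ of $\Gamma$ has volume $O(p(y))$. A step along a sparse edge has the same factor in $G$ as in $\Gamma$. Steps from a free vertex $v$ to the vertices reserved for $S$ have total probability at most $1=w(vz_S)/p(v)$, and pauses also have probability at most $1$. A step from a reserved vertex $u$ to a free vertex $v$ has probability $1/d(u)\le d(v)/(ab)=w(vz_S)/p(z_S)$. So the probability that $x_0\dots x_\ell$ lies in $H$ and maps to a given walk is $O(1/m)$ times the mass of that walk.

It remains to close the image. If the edge $x_\ell x_0$ is sparse, we may assume by reversibility that $d(x_\ell)=O(1)$, and appending this edge changes the mass by a constant factor. Otherwise the edge belongs to a spot $S$, and the images of $x_0$ and $x_\ell$ are equal or adjacent to $z_S$. Extend the image to $z_S$ at both ends. This does not change its mass, and it adds the sign of $x_\ell x_0$. Thus $\lambda_\ell(H)$ is $O(1/m)$ times the mass of the odd closed walks of length at most $\ell+2$ in $\Sigma$, and so it is $o(1)$.
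\end{proof}

\subsection{Graphs of bounded degree}

The next lemma first makes a spectral radius small and then percolates. This pattern comes from the study of nonamenable groups \cite{PS,GL}, where one passes to a power of the graph. We need a subgraph, so we instead contract a nearly optimal partition.

\begin{lemma}\label{lem:girth}
Let $\Lambda$ have at most $N$ vertices and degrees at most a constant $D\ge2$. Either, for every $\eta>0$, deleting at most $\eta N$ edges leaves components of size $O(1)$, or $\Lambda$ has a signed subgraph with frustration $\Omega(N)$ whose girth tends to infinity.
\end{lemma}

\begin{proof}
Let $\tau_k$ be the limit of $1/N$ times the least number of edges cut by a partition into parts of size at most $k$. Assume that $\tau=\inf_k\tau_k>0$, and put
\[
t=16D^2/\tau,\qquad\beta=1/(32t^2),\qquad\eta=\beta\tau/8.
\]
Choose a constant $k$ and a partition into connected parts of size at most $k$ that cuts at most $(\tau+\eta)N$ edges.

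We first make the parts comparable in size. Let $M\ge\max(t,kD/\eta)$ be an integer. Extend spanning trees of the parts to a maximal spanning forest of $\Lambda$. A tree of this forest with more than $DM$ vertices has an edge with at least $M$ vertices on each side. Removing at most $N/M$ such edges, we get subtrees with between $M$ and $DM$ vertices, apart from entire components of $\Lambda$ with fewer than $M$ vertices. Each removal splits at most one old part, so the new partition cuts at most $(\tau+2\eta)N$ edges.

Discard the small components and contract the new parts. We get a loopless multigraph $Q$ with at most $n_0=N/M$ vertices and degrees at most $\Delta=D^2M$. Every partition of $\Lambda$ into parts of bounded size cuts at least $(\tau-\eta)N$ edges. So $Q$ has at least that many edges, and disjoint vertex sets of bounded size in $Q$ span at most $3\eta N$ edges in total.

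Fix $g$ and let $r=\Delta^{g+1}$. Take a maximal disjoint family of vertex sets $S$ of $Q$ with $|S|\le r$ that span more than $\beta\Delta|S|$ edges. Its union $Y$ satisfies $\Delta|Y|\le3\eta N/\beta$, so $Q-Y$ has at least $\tau N/2$ edges. Every ball of radius $g$ in $Q-Y$ is $2\beta\Delta$-degenerate. Its adjacency matrix is therefore $J+J^{\mathsf T}$, where $J\ge0$ has row sums at most $2\beta\Delta$ and column sums at most $\Delta$. The norm of this matrix is at most $\sqrt{8\beta}\,\Delta=\Delta/(2t)$. Hence $Q-Y$ has at most $n_0(\Delta/2t)^\ell$ cycles of each length $2\le\ell\le g$.

Keep each edge of $Q-Y$ independently with probability $t/\Delta$. In expectation at least $8n_0$ edges survive, and at most $n_0/2$ cycles of length at most $g$. So there is a subgraph of girth above $g$ with at least $7n_0$ edges. By Lemma~\ref{lem:signs}, it has signs with frustration at least $n_0$.

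Lift this subgraph to $\Lambda$, and add the spanning trees of the parts with positive signs. The girth remains above $g$. A violated tree edge affects one part, which meets at most $\Delta$ edges of $Q$. So the frustration of the lift is at least $n_0/\Delta=N/(M\Delta)$. This bound does not depend on $g$, and diagonalization finishes the proof.
\end{proof}

\subsection{Eliminating one scale at a time}

\begin{lemma}\label{lem:network}
If a network has no obstruction, then for every $\eta>0$ one can delete edges of total weight at most $\eta m$ so that the rest has treedepth $O(1)$.
\end{lemma}

\begin{proof}
Group the ranges of $p$ into \emph{scales}, two ranges being in the same scale if their ratio is $\Theta(1)$. We use induction on the number of scales; the empty network is trivial. Let $U_1$ be the set of vertices in the lowest scale, and $U_2$ the set of all others. Let $p_1$ be the least vertex weight and $N=m/p_1$. Then $|U_1|=O(N)$ and $|U_2|=o(N)$.

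\emph{Edges of small weight.} For some constant $c>0$, the edges of weight below $cp_1$ weigh at most $\eta m/3$ in total. Otherwise diagonalization gives a subgraph of weight $\Omega(m)$ whose edges have weight $o(p_1)$. By Lemma~\ref{lem:signs}, it has signs with frustration $\Omega(m)$. Its walks of a fixed length have total mass $O(m)$, and the last step of a closed walk contributes a factor $o(1)$. So it is an obstruction, a contradiction. Delete the edges of weight below $cp_1$. Now every vertex of $U_1$ has $O(1)$ edges, each of weight $\Theta(p_1)$.

\emph{Edges inside $U_1$.} Apply Lemma~\ref{lem:girth} to the graph induced on $U_1$. Its second alternative would be an obstruction. So after deleting weight at most $\eta m/3$, this graph has components of size $O(1)$. We call them \emph{pieces}. Each piece has $O(1)$ neighbors in $U_2$.

\emph{The smaller network.} Define $\Gamma^*$ on $U_2$, with the same vertex weights and with
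\[
w^*(uv)=w(uv)+p_1\cdot\#\{\text{pieces adjacent to both $u$ and $v$}\}.
\]
This is a network with one scale fewer. We claim that it has no obstruction. Suppose that $\Sigma^*$ is one. Each piece independently picks a uniformly random edge of $\Sigma^*$ between two of its neighbors, if there is such an edge. It joins these neighbors by a path through the piece, with signs whose product is the sign of that edge. Let $\Sigma$ consist of these paths and of the original edges that belong to $\Sigma^*$, with their signs.

Fix an assignment on $U_2$. It violates $w^*$-weight $\Omega(m)$ in $\Sigma^*$. So either it violates original edges of weight $\Omega(m)$, or $\Omega(N)$ pieces have a violated edge among their neighbors. In the second case, $\Omega(N)$ pieces pick a violated edge, except with probability $e^{-\Omega(N)}$. Each of their paths then has a violated edge under every extension of the assignment. There are only $2^{o(N)}$ assignments on $U_2$, so for some outcome $\Sigma$ has frustration $\Omega(m)$.

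An odd closed walk in $\Sigma$ must visit $U_2$, and moving its start from $U_1$ to $U_2$ only increases its mass. Split it at its visits to $U_2$. The segments of bounded length from $u$ to $v\ne u$ have the sign of $uv$, and their factors sum to $O(w^*(uv)/p(u))$. Those from $u$ back to $u$ are positive, and their factors sum to $O(1)$. So the mass of the odd closed walks of length $\ell$ in $\Sigma$ is at most a constant times the mass of those of length at most $\ell$ in $\Sigma^*$. Thus $\Sigma$ is an obstruction. This contradiction proves the claim.

By induction, for any $\eta'>0$, deleting $w^*$-weight at most $\eta'm$ from $\Gamma^*$ leaves bounded treedepth. Delete the corresponding original edges. Also delete all edges at every piece that has a deleted pair among its neighbors. There are at most $\eta'N$ such pieces, so the cost is $O(\eta'm)$, which is at most $\eta m/3$ for small $\eta'$. The neighbors of any other piece form a clique in what remains of $\Gamma^*$, so they lie on one root-to-leaf path of its forest. Attach the vertices of the piece as a chain below the lowest of them. The treedepth grows by $O(1)$.
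\end{proof}

\subsection{Finalizing the proof of Theorem \ref{thm:char}}

By Lemmas~\ref{lem:hubs} and~\ref{lem:network}, deleting weight at most $\eps m/4$ from $\Gamma$ leaves treedepth $O(1)$. The corresponding forest defines a hierarchy of bounded depth on $V$. Set aside the edges outside $G'$, the non-sparse edges that are not covered, the deleted sparse edges, and all edges at vertices that have lost an edge to a hub. These are at most $3\eps m/4$ edges.

Every other edge $uv$ of $G$ corresponds to a surviving path $uv$ or $uz_Sv$ in $\Gamma$. Charge it to the cluster of descendants of the top vertex of this path. If the top vertex is an end, say $u$, then that cluster receives at most $d(u)\le d(u)d(v)$ edges. If it is the hub $z_S$, then that cluster receives at most $|A||B|\le4ab\le4d(u)d(v)$ edges. By Lemma~\ref{lem:charge}, some hierarchy of depth $O(1)$ makes all but $\eps m$ edges $O(1)$-tight. This contradicts the choice of the graphs $G_n$. \qed

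\section{Conclusions}

One inequality, between the volume of a cluster and the degree products of its edges, accounts for the constant-time testability of monotone properties in dense, hyperfinite and minor-free graphs. When there are few degree scales, it is also necessary.

Theorems~\ref{thm:test} and~\ref{thm:csp} make no assumption on the degrees. Our converse does, and we do not claim it for classes with unboundedly many scales. It would be interesting to find the right condition there. We have also not obtained useful bounds in terms of $\eps$. The analysis of the tester passes through hypergraph removal, and for particular properties and classes much better bounds should hold.

\end{document}
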